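\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setting}{Setting}
\renewcommand{\thesetting}{\Alph{setting}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ol}{\overline}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dv}{\mathop{\mathrm{div}}}

\begin{document}

\title[The biharmonic Steklov eigenvalue and convex bodies]{The biharmonic Steklov eigenvalue and convex bodies: failure of the isoperimetric inequality in higher dimensions}
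\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the question whether the ball minimizes the first biharmonic Steklov eigenvalue $d_1$ among convex domains of $\RR^N$ with given perimeter. The answer is negative in every dimension $N\ge3$. In fact, no smooth domain is even a local minimizer, and the Gauss curvature of an optimal convex body vanishes at the smooth points of an explicit portion of its boundary.

We also measure the failure. For convex and mean convex domains we prove that $d_1$ is at least $\sqrt2-1$ times the Cheeger constant. Hence the ball is optimal up to a factor that does not depend on $N$. On the other hand, as $N\to\infty$, thin cylinders improve on the ball by a factor $0.8335\ldots$

The proofs rest on two integral identities. As an application, we give a negative answer to a problem of Buoso and Kennedy on the Robin bilaplacian.
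\end{abstract}

\keywords{Biharmonic Steklov problem, Fichera's eigenvalue, convex bodies, integral identities, trace inequalities, Cheeger constant}
\subjclass[2020]{Primary 35P15, 49Q10; Secondary 35J40, 52A40}

\maketitle

\section{Introduction}

Let $\Om\subset\RR^N$ be a bounded domain that is convex or smooth, with boundary $\Ga$ and exterior unit normal $\nu$. We study the first eigenvalue of
\begin{equation*}
\begin{cases}
\De^2u=0 & \text{in }\Om,\\
u=0 & \text{on }\Ga,\\
\De u=d\,u_\nu & \text{on }\Ga,
\end{cases}
\end{equation*}
namely
\begin{equation}\label{eq:d1}
d_1(\Om)=\min_{u\in H^2(\Om)\cap H^1_0(\Om),\ u_\nu\not\equiv0}\ \frac{\int_\Om(\De u)^2\,dx}{\int_\Ga u_\nu^2\,dS_x}.
\end{equation}
By Fichera's duality principle (\cite{Fi,FGW,BFG}), $d_1(\Om)$ is also the largest constant for which
$$
d_1(\Om)\int_\Om h^2\,dx\le\int_\Ga h^2\,dS_x\qquad\text{for every harmonic function }h\in H^1(\Om).
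$$
For a ball of radius $R$ one has $d_1=N/R$. Let $R_V(\Om)$ and $R_P(\Om)$ be the radii of the balls with the same volume and with the same perimeter as $\Om$, and set
$$
\cV(\Om)=\frac{R_V(\Om)\,d_1(\Om)}{N},\qquad \cP(\Om)=\frac{R_P(\Om)\,d_1(\Om)}{N}.
$$
These functionals are scale invariant and equal $1$ on balls. The isoperimetric inequality gives $\cV\le\cP$.

The inequality $\cV\ge1$ was conjectured in the plane by Smith \cite{Sm} and disproved by Kuttler \cite{Ku}, who showed that the square does better than the disk. Attention then moved to the perimeter constraint (see \cite{BFG,BG,AG}), that is, to the following question:
\begin{equation}\label{eq:question}
\text{is it true that }\ \cP(\Om)\ge1\ \text{ for every convex }\Om\subset\RR^N\,?
\end{equation}
Bucur, Ferrero and Gazzola \cite{BFG} proved that the ball is a stationary domain. For the existence of optimal convex domains we refer to \cite{BG,AG}. Antunes and Gazzola \cite{AG} gave numerical evidence for a positive answer to \eqref{eq:question} when $N=2$. To our knowledge, the question has remained open in every dimension $N\ge3$, and we settle it in all of these dimensions.

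Our analysis starts from two identities. If $\De u=f$ in $\Om$, $u=0$ on $\Ga$, and $Y$ is a vector field, Rellich's identity can be arranged as
\begin{equation*}
\int_\Ga u_\nu^2\,dS_x=\int_\Om\big\{2f\langle Y,\na u\rangle+2\langle DY\,\na u,\na u\rangle-|\na u|^2\dv Y\big\}dx+\int_\Ga\big(1-\langle Y,\nu\rangle\big)u_\nu^2\,dS_x .
\end{equation*}
If $h$ is harmonic and $\zeta$ is smooth and vanishes on $\Ga$, we have the weighted trace identity
\begin{equation*}
\int_\Ga(-\zeta_\nu)\,h^2\,dS_x=\int_\Om(-\De\zeta)\,h^2\,dx+2\int_\Om\zeta\,|\na h|^2\,dx .
\end{equation*}
In each of them the last summand is non-negative, provided $|Y|\le1$ and $\zeta\ge0$, and it is the term that we exploit. In the first identity it records the tilt of the normal, while the volume integral is almost insensitive to fast oscillations of $\Ga$. Thus a fine corrugation of the boundary lowers $d_1$. For $N\ge3$ this effect prevails over the increase in perimeter.

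Given $V\in C_c^\infty(\RR^N;\RR^N)$, we write $\Om_t=(\mathrm{id}+tV)(\Om)$.

\begin{thm}[The ball is not optimal]\label{thm:main}
Let $N\ge3$ and let $\Om\subset\RR^N$ be any bounded domain of class $C^\infty$. Then there are a field $V$ and a sequence $t_j\to0$ such that $\cP(\Om_{t_j})<\cP(\Om)$.

In particular, there exist smooth uniformly convex domains, arbitrarily close to a ball $B$ in the $C^\infty$ topology, that have the same perimeter as $B$ and a strictly smaller eigenvalue $d_1$.
\end{thm}

Explicit examples are given in Proposition \ref{prop:explicit}. The argument is local, so it also describes the true minimizers, which need not be smooth. We call $x_0\in\Ga$ a \emph{smooth point} if $\Ga$ is of class $C^\infty$ near $x_0$.

\begin{thm}[Degeneracy of optimal convex bodies]\label{thm:flat}
Let $N\ge3$, let $\Om$ be convex, and let $u$ be a minimizer in \eqref{eq:d1} with $\De u\ge0$.
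\begin{enumerate}[(i)]
\item If $\Om$ minimizes $\cP$ among convex domains, then the Gauss curvature of $\Ga$ vanishes at every smooth point of
$$
G=\Big\{x\in\Ga:\ u_\nu(x)^2>\frac{1}{(N-1)|\Ga|}\int_\Ga u_\nu^2\,dS\Big\}.
$$
The set $G$ carries at least the fraction $(N-2)/(N-1)$ of $\int_\Ga u_\nu^2\,dS_x$.
\item If $\Om$ minimizes $\cV$ among convex domains, then the Gauss curvature vanishes at every smooth point of $\Ga$.
\end{enumerate}
\end{thm}

The principle that a negative second variation at high frequencies forces a convex minimizer to have degenerate curvature is known from other shape optimization problems; see \cite{LP,BFL,LNP}.

We next ask how much of \eqref{eq:question} survives. Denote the Cheeger constant of $\Om$ by
$$
\mu(\Om)=\inf_{w\in W^{1,1}_0(\Om),\ w\not\equiv0}\frac{\int_\Om|\na w|\,dx}{\int_\Om|w|\,dx}.
$$
The isoperimetric inequality gives $\mu(\Om)\ge N/R_V(\Om)$. The second identity above yields the following bound.

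\begin{thm}[A Cheeger-type inequality]\label{thm:cheeger}
Let $N\ge2$ and let $\Om$ be convex, or smooth and mean convex. Then
$$
d_1(\Om)\ge(\sqrt2-1)\,\mu(\Om)\ge(\sqrt2-1)\,\frac{N}{R_V(\Om)}.
$$
\end{thm}

The order $N/R_V$ is optimal, as the ball shows. The earlier estimates of Payne \cite{Pa} in terms of the width, and of Raulot and Savo \cite{RS} in terms of the inradius, give $d_1\ge1/R_V$. The Hermite--Hadamard inequalities of \cite{BBB}, applied to $h^2$, give a bound of order $\sqrt N/R_V$.

\begin{thm}[Size of the failure]\label{thm:size}
Let $v_N$ and $p_N$ be the infima of $\cV$ and $\cP$ among convex domains of $\RR^N$. Then
$$
\sqrt2-1\le v_N\le p_N<1\quad\text{for every }N\ge3,\qquad\text{and}\qquad\limsup_{N\to\infty}p_N\le\frac1{s_0}=0.8335\ldots,
$$
where $s_0$ is the positive root of $s\tanh s=1$.
\end{thm}

We do not determine $p_N$, and we make no claim about \eqref{eq:question} for $N=2$ (see Remark \ref{rem:plane}).

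Section \ref{sec:id} collects the identities and the basic properties of $d_1$. Section \ref{sec:pert} contains the perturbation estimates. Theorems \ref{thm:main} and \ref{thm:flat} are proved in Section \ref{sec:nonmin}, and Theorems \ref{thm:cheeger} and \ref{thm:size} in Section \ref{sec:dimfree}. In Section \ref{sec:rem} we answer \cite[Open Problem 6.6]{BK} in the negative.

\section{Integral identities}\label{sec:id}

\begin{setting}\label{set}
The set $\Om\subset\RR^N$ is a bounded domain that is convex or of class $C^\infty$. In both cases, for $f\in L^2(\Om)$ the solution $u\in H^1_0(\Om)$ of $\De u=f$ belongs to $H^2(\Om)$, with $\|u\|_{H^2}\le C\|f\|_{L^2}$ (see \cite[Chapters 2 and 3]{Gr}). Since the trace $H^1(\Om)\to L^2(\Ga)$ is compact, the operator
$$
T:L^2(\Om)\to L^2(\Ga),\qquad Tf=u_\nu,
$$
is compact. Hence the minimum in \eqref{eq:d1} is attained, and $d_1(\Om)=\|T\|^{-2}$.
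\end{setting}

We include the short proof of the duality principle in the form that we need.

\begin{lem}[Fichera's duality]\label{lem:dual}
In Setting \ref{set},
$$
d_1(\Om)=\inf\frac{\int_\Ga h^2\,dS_x}{\int_\Om h^2\,dx},
$$
where $h\not\equiv0$ ranges over the harmonic functions in $H^1(\Om)$, or only over the bounded ones.
\end{lem}

\begin{proof}
Let $h\in H^1(\Om)$ be harmonic and $u\in H^2(\Om)\cap H^1_0(\Om)$. Then $\int_\Om\langle\na h,\na u\rangle\,dx=0$, so $\int_\Om h\,\De u\,dx=\int_\Ga h\,u_\nu\,dS_x$. This means that $T^*(h|_\Ga)=h$. Lipschitz boundary data are dense in $L^2(\Ga)$, and their harmonic extensions are bounded and lie in $H^1(\Om)$. The claim follows from $\|T^*\|=\|T\|$.
\end{proof}

\begin{lem}\label{lem:eig}
In Setting \ref{set} there is a minimizer $u$ of \eqref{eq:d1} with $f:=\De u\ge0$. For any such $u$, the functions $u$ and $f$ are smooth up to the boundary near every smooth point $x_0\in\Ga$, and $u_\nu(x_0)>0$.
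\end{lem}

\begin{proof}
By the maximum principle $T^*$ preserves positivity, and hence so does $T$. Thus $|Tf|\le T|f|$, and we may replace $f$ by $|f|$.

The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
\int_\Om f\,\De v\,dx=d_1\int_\Ga u_\nu v_\nu\,dS_x\qquad\text{for all }v\in H^2(\Om)\cap H^1_0(\Om).
\end{equation}
Take a smooth domain $D\subset\Om$ that coincides with $\Om$ in a ball $U$ around $x_0$. Suppose that $f\in H^s_{loc}(\ol\Om\cap U)$ for an integer $s\ge0$. Then $u\in H^{s+2}_{loc}(\ol\Om\cap U)$ and $u_\nu\in H^{s+1/2}_{loc}(\Ga\cap U)$. For $\chi\in C_c^\infty(U)$, let $F\in H^{s+1}(D)$ solve
$$
\De F=2\dv(f\na\chi)-f\De\chi\ \text{ in }D,\qquad F=d_1\chi u_\nu\ \text{ on }\pa D.
$$
Testing \eqref{eq:EL} with $\chi v$ shows that $\int_D(\chi f-F)\De v\,dx=0$ for every $v\in H^2(D)\cap H^1_0(D)$. Therefore $\chi f=F\in H^{s+1}(D)$, and smoothness follows by induction on $s$.

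Finally, $u$ is subharmonic and not constant, so $u_\nu(x_0)>0$ by Hopf's lemma.
\end{proof}

\begin{lem}[Rellich's identity \cite{Re}]\label{lem:rellich}
In Setting \ref{set}, let $u\in H^2(\Om)\cap H^1_0(\Om)$, $f=\De u$, and $Y\in C_c^\infty(\RR^N;\RR^N)$. Then
\begin{equation}\label{eq:rellich}
\int_\Ga\langle Y,\nu\rangle\,u_\nu^2\,dS_x=\int_\Om\big\{2f\langle Y,\na u\rangle+2\langle DY\,\na u,\na u\rangle-|\na u|^2\dv Y\big\}dx .
\end{equation}
\end{lem}

\begin{proof}
The integrand on the right is the divergence of the $W^{1,1}$ field $2\langle Y,\na u\rangle\na u-|\na u|^2Y$. Moreover, $\na u=u_\nu\nu$ almost everywhere on $\Ga$.
\end{proof}

When $\zeta$ is the torsion function, the next identity is the one used in \cite{MP} and \cite[Lemma 2.4]{Po} to obtain explicit trace inequalities for harmonic functions. We need it for Lipschitz weights.

\begin{lem}[Weighted trace identity]\label{lem:trace}
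In Setting \ref{set}, let $h\in H^1(\Om)\cap L^\infty(\Om)$ be harmonic and let $\zeta$ be a Lipschitz function vanishing on $\Ga$. Then
\begin{equation}\label{eq:trace}
-\int_\Om\langle\na\zeta,\na(h^2)\rangle\,dx=2\int_\Om\zeta\,|\na h|^2\,dx .
\end{equation}
\end{lem}

\begin{proof}
Since $\zeta h\in H^1_0(\Om)$, we have $\int_\Om\langle\na h,\na(\zeta h)\rangle\,dx=0$. This is \eqref{eq:trace}.
\end{proof}

In the ball $B_R$, the choice $\zeta=(R^2-|x|^2)/2$ gives
$$
R\int_{\pa B_R}h^2\,dS_x=N\int_{B_R}h^2\,dx+2\int_{B_R}\zeta|\na h|^2\,dx,
$$
which confirms that $d_1(B_R)=N/R$.

\section{Estimates for local perturbations}\label{sec:pert}

In this section $\Om$ is as in Setting \ref{set}, $u$ and $f$ are as in Lemma \ref{lem:eig}, and $x_0\in\Ga$ is a smooth point. If $\Om$ is not globally smooth, we also assume that the Gauss curvature at $x_0$ is positive. All balls are centered at $x_0$, and $b$ is the signed distance from $\Ga$, negative in $\Om$.

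We fix $r>0$ so small that $\Ga$ and $b$ are smooth in a neighbourhood of $\ol B_{4r}$, and $u$ and $f$ are smooth there up to $\Ga$. We extend $f$ smoothly from $\Om\cap B_{4r}$ to a neighbourhood of $\ol B_{4r}$. If $\Om$ is convex and the Gauss curvature at $x_0$ is positive, we also require it to be positive on $\Ga\cap\ol B_r$.

We consider fields $V\in C_c^\infty(B_r;\RR^N)$ with $V=\varphi\,\nu$ on $\Ga$, and we set
$$
\Phi_t=\mathrm{id}+tV,\qquad\Om_t=\Phi_t(\Om),\qquad\Ga_t=\pa\Om_t .
$$
For small $t$, the domain $\Om_t$ is again as in Setting \ref{set}. Indeed, smoothness is preserved. In the convex case with positive curvature, $\ol\Om_t$ is connected and locally convex, and hence convex.

Let $u_t\in H^2(\Om_t)\cap H^1_0(\Om_t)$ solve $\De u_t=f$ in $\Om_t$. By \eqref{eq:d1},
\begin{equation}\label{eq:test}
d_1(\Om_t)\le\frac{I(t)}{S(t)},\qquad I(t)=\int_{\Om_t}f^2\,dx,\qquad S(t)=\int_{\Ga_t}|\na u_t|^2\,dS_x,
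\end{equation}
with equality at $t=0$. If $X(t)=X_0+X_1t+X_2t^2+o(t^2)$, we call $X_1$ and $X_2$ the coefficients of $X$. We write $\|V\|=\|V\|_{H^1(\Om)}$, and $\na_\Ga$ for the tangential gradient.

\begin{lem}\label{lem:exp}
There is a constant $C$, independent of $V$, with the following properties.
\begin{enumerate}[(i)]
\item The coefficients of $X(t)=I(t)$ and of $X(t)=|\Om_t|$ satisfy $|X_1|\le C\|V\|$ and $|X_2|\le C\|V\|^2$.
\item The coefficients of $P(t)=|\Ga_t|$ satisfy
$$
|P_1|\le C\|\varphi\|_{L^2(\Ga)},\qquad\Big|P_2-\frac12\int_\Ga|\na_\Ga\varphi|^2\,dS_x\Big|\le C\|\varphi\|_{L^2(\Ga)}^2 .
$$
\item The function $S$ has a second order expansion, and
$$
|S_1|\le C\|V\|,\qquad\Big|S_2-\frac12\int_\Ga u_\nu^2\,|\na_\Ga\varphi|^2\,dS_x\Big|\le C\|V\|^2 .
$$
\end{enumerate}
\end{lem}

\begin{proof}
Set $\rho=|V|+|DV|$, $J_t=\det D\Phi_t$ and $L_t=(D\Phi_t)^{-1}$. Dots denote $t$-derivatives at $t=0$. In $B_r$, every coefficient produced below by the change of variables $\Phi_t$ has the form $c_t(x)=c(x+tV,I+tDV)$, with $c$ a fixed smooth function. Outside $B_r$ it does not depend on $t$. Therefore
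\begin{equation}\label{eq:coef}
|\dot c|\le C\rho,\qquad|\ddot c|\le C\rho^2 .
\end{equation}

(i) Apply \eqref{eq:coef} to $J_t\,(f\circ\Phi_t)^2$ and to $J_t$, and integrate over $\Om$.

(ii) Let $W$ be the shape operator of $\Ga$, and put $z_t=t(I+t\varphi W)^{-1}\na_\Ga\varphi$. The area element and the normal of $\Ga_t$ at $x+t\varphi\nu$ are
\begin{equation}\label{eq:normal}
\det(I+t\varphi W)\sqrt{1+|z_t|^2}\,dS_x\qquad\text{and}\qquad\nu_t=\frac{\nu-z_t}{\sqrt{1+|z_t|^2}} .
\end{equation}
Expanding the area element gives (ii).

(iii) \emph{Step 1: the derivatives of the solution.} The function $w_t=u_t\circ\Phi_t\in H^1_0(\Om)$ satisfies
$$
\int_\Om\langle A_t\na w_t,\na v\rangle\,dx=-\int_\Om f_t\,v\,dx\qquad\text{for all }v\in H^1_0(\Om),
$$
where $A_t=J_tL_tL_t^T$ and $f_t=J_t\,f\circ\Phi_t$. Thus $t\mapsto w_t$ is smooth with values in $H^1_0(\Om)$. By local elliptic estimates, $w_t\to u$ in $C^1(\ol\Om\cap\ol B_r)$ as $t\to0$. Differentiating the equation, we get
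\begin{align}
\int_\Om\langle\na\dot w,\na v\rangle\,dx&=-\int_\Om\big\{\langle\dot A\na u,\na v\rangle+\dot f\,v\big\}dx,\label{eq:w1}\\
\int_\Om\langle\na\ddot w,\na v\rangle\,dx&=-\int_\Om\big\{\langle2\dot A\na\dot w+\ddot A\na u,\na v\rangle+\ddot f\,v\big\}dx.\label{eq:w2}
\end{align}
The integrands on the right are supported in $B_r$, where $\na u$ is bounded. Taking $v=\dot w$ in \eqref{eq:w1} and then using \eqref{eq:w2}, we deduce from \eqref{eq:coef} that
\begin{equation}\label{eq:west}
\|\dot w\|_{H^1(\Om)}\le C\|V\|,\qquad\Big|\int_\Om\langle\na\ddot w,\na v\rangle\,dx\Big|\le C\|V\|^2\,\|v\|_{W^{1,\infty}(\Om\cap B_r)} .
\end{equation}

\emph{Step 2: splitting $S$.} Fix $\chi\in C_c^\infty(B_{4r})$ with $\chi=1$ on $B_{3r}$. Fix also $\eta\in C^\infty(\RR^N)$ with $\eta=0$ on $B_{2r}$ and $\eta=1$ outside $B_{5r/2}$. Put $Y=\chi\na b$, and write
$$
S(t)=\int_{\Ga_t}\langle Y,\nu_t\rangle|\na u_t|^2\,dS_x+\int_{\Ga_t}(1-\chi)|\na u_t|^2\,dS_x+\int_{\Ga_t}\chi\big(1-\langle\na b,\nu_t\rangle\big)|\na u_t|^2\,dS_x .
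$$

By \eqref{eq:rellich}, the first summand equals $\int_\Om\{\langle M_t\na w_t,\na w_t\rangle+\langle m_t,\na w_t\rangle\}dx$, where
$$
M_t=J_tL_t\big[(DY+DY^T-(\dv Y)I)\circ\Phi_t\big]L_t^T,\qquad m_t=2J_tL_t\,(fY)\circ\Phi_t .
$$

Outside $B_r$ we have $\Om_t=\Om$ and $w_t=u_t$. Hence $\eta w_t\in H^1_0(\Om)$ and $\De(\eta w_t)=\eta f+2\langle\na\eta,\na w_t\rangle+w_t\De\eta$. The second summand is therefore $Q(w_t)$, where
$$
Q(w)=\int_\Ga(1-\chi)\,\big[T\big(\eta f+2\langle\na\eta,\na w\rangle+w\De\eta\big)\big]^2\,dS_x .
$$
This is a continuous quadratic polynomial on $H^1_0(\Om)$ that depends neither on $t$ nor on $V$.

The integrand of the third summand is supported in $B_r$. Since $\na b(x+t\varphi\nu)=\nu(x)$, formula \eqref{eq:normal} gives $\langle\na b,\nu_t\rangle=(1+|z_t|^2)^{-1/2}$. Using the $C^1$ convergence of $w_t$, we conclude that
\begin{equation}\label{eq:split}
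S(t)=\cE(t,w_t)+\frac{t^2}{2}\int_\Ga u_\nu^2|\na_\Ga\varphi|^2\,dS_x+o(t^2),
\end{equation}
where
$$
\cE(t,w)=\int_\Om\big\{\langle M_t\na w,\na w\rangle+\langle m_t,\na w\rangle\big\}dx+Q(w).
$$

\emph{Step 3: the coefficients of $E(t)=\cE(t,w_t)$.} Let $\ell=D_w\cE(0,u)\in H^{-1}(\Om)$, which does not depend on $V$. We have
\begin{align*}
\dot E&=\int_\Om\langle\dot M\na u+\dot m,\na u\rangle\,dx+\ell(\dot w),\\
\ddot E&=\int_\Om\big\{\langle\ddot M\na u+\ddot m,\na u\rangle+2\langle2\dot M\na u+\dot m,\na\dot w\rangle\big\}dx+D_w^2\cE(0,u)[\dot w,\dot w]+\ell(\ddot w).
\end{align*}
By \eqref{eq:coef} and \eqref{eq:west}, $|\dot E|\le C\|V\|$, and every term of $\ddot E$ other than $\ell(\ddot w)$ is bounded by $C\|V\|^2$.

For the remaining term, let $p\in H^1_0(\Om)$ be defined by $\int_\Om\langle\na p,\na v\rangle\,dx=\ell(v)$ for all $v\in H^1_0(\Om)$. Since $\eta=0$ on $B_{2r}$, we have $DQ(u)[v]=0$ whenever $v$ is supported in $B_{2r}$. Hence
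$$
\De p=\dv(2M_0\na u+m_0)\ \text{ in }\Om\cap B_{2r},\qquad p=0\ \text{ on }\Ga\cap B_{2r}.
$$
These data are smooth, so $p\in W^{1,\infty}(\Om\cap B_r)$. Since $p$ does not depend on $V$, \eqref{eq:west} with $v=p$ gives $|\ell(\ddot w)|\le C\|V\|^2$. Together with \eqref{eq:split}, this proves (iii).
\end{proof}

\section{Non-minimality of the ball and degeneracy of minimizers}\label{sec:nonmin}

\subsection{Oscillating perturbations}

\begin{prop}\label{prop:osc}
Let $\Om$, $u$ and $x_0$ be as in Section \ref{sec:pert}.
\begin{enumerate}[(i)]
\item If $x_0$ belongs to the set $G$ defined in Theorem \ref{thm:flat}, then there are a field $V$ as in Section \ref{sec:pert} and a sequence $t_j\to0$ such that $\cP(\Om_{t_j})<\cP(\Om)$.
\item The same conclusion holds for $\cV$, without the condition $x_0\in G$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $e$ be a unit vector tangent to $\Ga$ at $x_0$, and let $e^\top$ denote its tangential part along $\Ga$. We take $r$ so small that, on $\Ga\cap\ol B_r$,
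$$
e^\top\ne0\qquad\text{and}\qquad\omega:=\frac{u_\nu^2}{S(0)}-\frac{1}{(N-1)|\Ga|}>0 .
$$
Choose $a\in C_c^\infty(B_r)$ with $a(x_0)=1$, and $\vartheta\in C_c^\infty(\RR)$ with $\vartheta(0)=1$. For $\la\ge1$, set
$$
V(x)=\frac1\la\,a(x)\,\sin(\la\langle e,x\rangle)\,\vartheta(\la b(x))\,\na b(x).
$$
Both $V$ and $DV$ are bounded uniformly in $\la$, and they are supported in a layer of width $O(1/\la)$ around $\Ga$. Thus
$$
\|V\|^2=O(\la^{-1}),\qquad\|\varphi\|_{L^2(\Ga)}^2=O(\la^{-2}).
$$
Moreover, $|\na_\Ga\varphi|^2=a^2|e^\top|^2\cos^2(\la\langle e,x\rangle)+O(\la^{-1})$. The function $\langle e,x\rangle$ has no critical points on $\Ga\cap\ol B_r$, so the Riemann--Lebesgue lemma gives
\begin{equation}\label{eq:RL}
\lim_{\la\to\infty}\int_\Ga\omega\,|\na_\Ga\varphi|^2\,dS_x=\frac12\int_\Ga\omega\,a^2|e^\top|^2\,dS_x>0 .
\end{equation}

Consider
$$
F(t)=\log I(t)-\log S(t)+\frac{1}{N-1}\log P(t).
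$$
By \eqref{eq:test}, $\log\cP(\Om_t)-\log\cP(\Om)\le F(t)-F(0)$. The second coefficient of $\log X$ is $X_2/X_0-X_1^2/(2X_0^2)$. Hence Lemma \ref{lem:exp} yields
$$
F_2=-\frac12\int_\Ga\omega\,|\na_\Ga\varphi|^2\,dS_x+O(\la^{-1}).
$$
By \eqref{eq:RL}, we can fix $\la$ so that $F_2<0$. Then
$$
F(t)+F(-t)-2F(0)=2F_2t^2+o(t^2)<0
$$
for all small $t\ne0$. For each such $t$, one of $\cP(\Om_t)$ and $\cP(\Om_{-t})$ is smaller than $\cP(\Om)$.

(ii) Replace $\frac1{N-1}\log P(t)$ by $\frac1N\log|\Om_t|$. By Lemma \ref{lem:exp}(i), this term contributes only $O(\la^{-1})$ to $F_2$. The argument then applies with $\omega=u_\nu^2/S(0)$, which is positive by Lemma \ref{lem:eig}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:flat}]
The definition of $G$ gives
$$
\int_{\Ga\setminus G}u_\nu^2\,dS_x\le\frac1{N-1}\int_\Ga u_\nu^2\,dS_x .
$$
So $G$ carries at least the fraction $(N-2)/(N-1)$ of the integral, and $G\ne\emptyset$ when $N\ge3$.

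If $\Om$ is smooth, Proposition \ref{prop:osc}(i) applies at any point of $G$. If $\Om$ is a ball, the domains $\Om_{t_j}$ converge to it in $C^\infty$ and are eventually uniformly convex. After a dilation they have the perimeter of the ball. This proves Theorem \ref{thm:main}.

If $\Om$ is convex and has positive Gauss curvature at a smooth point $x_0$, the domains $\Om_t$ are convex for small $t$. Proposition \ref{prop:osc} then shows that $\Om$ does not minimize $\cV$, and that it does not minimize $\cP$ if $x_0\in G$. This proves Theorem \ref{thm:flat}.
\end{proof}

\subsection{Explicit examples}

The following computation gives a second answer to \eqref{eq:question}, which does not use Section \ref{sec:pert}.

\begin{prop}\label{prop:explicit}
Let $y$ be a spherical harmonic of degree $k\ge1$ whose square has mean value $1$ on $\mathbb S^{N-1}$. Let $\Om^\ve$ be the domain bounded by the radial graph of $1+\ve y$. Then, as $\ve\to0$,
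$$
\cP(\Om^\ve)\le1-\frac{k-1}{2k(N-1)}\Big[(N-2)k^2-2(N-1)k-N(N-1)\Big]\ve^2+O(\ve^3).
$$
The square bracket is positive whenever $N\ge3$ and $k\ge N+3$.
\end{prop}

\begin{proof}
We use the harmonic polynomial $h=1+\ve c\,|x|^ky(x/|x|)$ in Lemma \ref{lem:dual}. Recall that $y$ has mean value $0$ and that $|\na y|^2$ has mean value $k(k+N-2)$. Put $q=\frac12[(N-1)(N-2)+k(k+N-2)]$. In polar coordinates we find, up to $O(\ve^3)$,
\begin{align*}
\frac{|\pa\Om^\ve|}{|\mathbb S^{N-1}|}&=1+q\,\ve^2,\\
\frac{1}{|\mathbb S^{N-1}|}\int_{\pa\Om^\ve}h^2\,dS_x&=1+\big[q+2c(k+N-1)+c^2\big]\ve^2,\\
\frac{N}{|\mathbb S^{N-1}|}\int_{\Om^\ve}h^2\,dx&=1+\Big[\frac{N(N-1)}{2}+2Nc+\frac{Nc^2}{N+2k}\Big]\ve^2 .
\end{align*}
Consequently,
$$
\cP(\Om^\ve)\le1+\Big[\frac{N(k-1)(k+N-1)}{2(N-1)}+2c(k-1)+\frac{2kc^2}{N+2k}\Big]\ve^2+O(\ve^3).
$$
The choice $c=-(k-1)(N+2k)/(2k)$ gives the stated bound. For $N\ge3$ the bracket in the statement increases with $k$ when $k\ge2$. At $k=N+3$ it equals $N^3+N^2-6N-12$, which is positive.
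\end{proof}

For example, if $N=3$ and $k=6$, then $\cP(\Om^\ve)\le1-\frac54\ve^2+O(\ve^3)$.

\section{Dimension-free estimates}\label{sec:dimfree}

\subsection{The lower bound}

Let $\delta(x)$ be the distance of $x\in\Om$ from $\Ga$.

\begin{lem}\label{lem:dist}
Let $\Om$ be convex, or smooth and mean convex. Then every non-negative $w\in W^{1,1}(\Om)$ satisfies
$$
\int_\Ga w\,dS_x+\int_\Om\langle\na\delta,\na w\rangle\,dx\ge0 .
$$
\end{lem}

\begin{proof}
By density and continuity of the trace, we may assume that $w$ is Lipschitz on $\ol\Om$. The function $\delta$ is superharmonic in the sense of distributions. In the convex case it is concave; for the mean convex case see \cite{LLL}. Testing with $w\min\{\delta/\ve,1\}$ and using $|\na\delta|=1$, we obtain
$$
\frac1\ve\int_{\{\delta<\ve\}}w\,dx+\int_\Om\min\{\delta/\ve,1\}\,\langle\na\delta,\na w\rangle\,dx\ge0 .
$$
In both cases the surface measures of the sets $\{\delta=s\}$ converge weakly to that of $\Ga$ as $s\to0$. By the coarea formula, the first term therefore tends to $\int_\Ga w\,dS_x$ as $\ve\to0$, and the claim follows.
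\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cheeger}]
Write $\mu=\mu(\Om)$ and $\zeta=1-e^{-\mu\delta}$. Let $h\in H^1(\Om)\cap L^\infty(\Om)$ be harmonic, and set
$$
\mathsf A=\int_\Om(1-\zeta)h^2\,dx,\qquad\mathsf B=\int_\Om\zeta h^2\,dx,\qquad\mathsf D=\frac1{\mu^2}\int_\Om\zeta|\na h|^2\,dx .
$$
For $w=\mu e^{-\mu\delta}h^2$ we have $\langle\na\delta,\na w\rangle=-\mu^2(1-\zeta)h^2+\langle\na\zeta,\na(h^2)\rangle$. Lemmas \ref{lem:dist} and \ref{lem:trace} thus give
\begin{equation}\label{eq:AD}
\frac1\mu\int_\Ga h^2\,dS_x\ge\mathsf A+2\mathsf D .
\end{equation}

On the other hand, $\zeta h^2\in W^{1,1}_0(\Om)$ and $|\na\zeta|=\mu(1-\zeta)$. The definition of $\mu$ and the Cauchy--Schwarz inequality yield
$$
\mathsf B\le\frac1\mu\int_\Om|\na(\zeta h^2)|\,dx\le\mathsf A+2\sqrt{\mathsf B\,\mathsf D}.
$$
For $\theta>0$, Young's inequality then gives $\theta(\mathsf B-\mathsf A)\le\frac{\theta^2}{2}\mathsf B+2\mathsf D$. Equivalently,
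$$
\mathsf A+2\mathsf D\ge(1-\theta)\,\mathsf A+\Big(\theta-\frac{\theta^2}{2}\Big)\mathsf B .
$$
When $\theta=2-\sqrt2$, both coefficients equal $\sqrt2-1$. Since $\mathsf A+\mathsf B=\int_\Om h^2\,dx$, the theorem follows from \eqref{eq:AD} and Lemma \ref{lem:dual}.
\end{proof}

\subsection{Thin cylinders}

\begin{proof}[Proof of Theorem \ref{thm:size}]
The inequalities $\sqrt2-1\le v_N\le p_N<1$ follow from Theorems \ref{thm:cheeger} and \ref{thm:main}.

Let $B'$ be the unit ball of $\RR^{N-1}$, and let $\psi$ be its first Dirichlet eigenfunction, normalized in $L^2$, with eigenvalue $j^2$. Here $j$ is the first positive zero of the Bessel function $J_{(N-3)/2}$, so that $j/N\to1/2$ as $N\to\infty$. Consider
$$
Z=B'\times(-s_0/j,\,s_0/j),\qquad h(x',x_N)=\psi(x')\cosh(jx_N).
$$
The function $h$ is harmonic and vanishes on the lateral boundary of $Z$. Since $s_0\tanh s_0=1$, Lemma \ref{lem:dual} gives
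$$
\frac1{d_1(Z)}\ge\frac{\int_Zh^2\,dx}{\int_{\pa Z}h^2\,dS_x}=\frac{s_0+\sinh s_0\cosh s_0}{2j\cosh^2s_0}=\frac{s_0}{2j}.
$$
Denoting by $\omega_N$ the volume of the unit ball of $\RR^N$, we have
$$
R_P(Z)^{N-1}=2\Big(1+\frac{(N-1)s_0}{j}\Big)\frac{\omega_{N-1}}{N\omega_N}.
$$
The right-hand side is of order $N^{-1/2}$, and hence $R_P(Z)\to1$. Therefore
$$
p_N\le\cP(Z)\le\frac{2j}{Ns_0}\,R_P(Z)\longrightarrow\frac1{s_0}\qquad\text{as }N\to\infty.\qedhere
$$
\end{proof}

\section{Additional remarks}\label{sec:rem}

\subsection{The Robin bilaplacian}

Buoso and Kennedy \cite{BK} study the eigenvalue
$$
\Lambda_1(\Om)=\min_{v\in H^2(\Om)\setminus\{0\}}\frac{\int_\Om\big\{(1-\sigma)|\na^2v|^2+\sigma(\De v)^2+\alpha|\na v|^2\big\}dx+\int_\Ga\big(\beta v_\nu^2+\gamma v^2\big)dS_x}{\int_\Om v^2\,dx}.
$$
Their Open Problem 6.6 asks for a proof that the ball minimizes $\Lambda_1$ at fixed volume or fixed perimeter, for $-\frac1{N-1}<\sigma<1$ and $\alpha,\beta,\gamma\ge0$ with $(\beta,\gamma)\ne(0,0)$. In this generality the statement is false.

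\begin{cor}
Let $N\ge3$. There exist a smooth uniformly convex domain $\Om$ and a non-empty open set of parameters $\sigma\in(0,1)$ and $\alpha,\beta,\gamma>0$ for which $\Lambda_1(\Om)<\Lambda_1(B)$. This holds both for the ball $B$ with the same volume as $\Om$ and for the ball with the same perimeter.
\end{cor}

\begin{proof}
The proof of Proposition \ref{prop:explicit} provides a smooth uniformly convex $\Om$ and a harmonic polynomial $h$ with
$$
\kappa:=\frac{\int_\Ga h^2\,dS_x}{\int_\Om h^2\,dx}<\frac{N}{R_P(\Om)}\le\frac{N}{R_V(\Om)}.
$$
Testing with $h$ gives $\Lambda_1(\Om)\le\gamma\kappa+C(1-\sigma+\alpha+\beta)$, where $C$ depends only on $\Om$ and $h$.

Let $B$ be either of the two balls, $R$ its radius, and $\la_D$ its first Dirichlet eigenvalue. Write $v\in H^2(B)$ as the sum of a harmonic function and a function in $H^1_0(B)$. Since $d_1(B)=N/R$, we get
$$
\|v\|_{L^2(B)}\le\sqrt{R/N}\,\|v\|_{L^2(\pa B)}+\la_D^{-1}\|\De v\|_{L^2(B)}.
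$$
For $\frac12<\sigma<1$, the Cauchy--Schwarz inequality then yields
$$
\Lambda_1(B)\ge\Big(\frac{R}{N\gamma}+\frac{2}{\la_D^2}\Big)^{-1}.
$$
As $\kappa<N/R$, the right-hand side exceeds $\gamma\kappa$ for small $\gamma$. It now suffices to take $1-\sigma$, $\alpha$ and $\beta$ small. All the conditions imposed on the parameters are open.
\end{proof}

\subsection{Scope of the results}

\begin{rem}\label{rem:plane}
When $N=2$, the set $G$ is empty exactly when $u_\nu$ is constant, as it is for the disk. Accordingly, the bracket in Proposition \ref{prop:explicit} becomes $-2k-2$, which is negative for every $k$. The mechanism behind Theorem \ref{thm:main} therefore degenerates precisely at the disk, which is consistent with the planar computations of \cite{AG}.
\end{rem}

\begin{rem}
The first inequality in Theorem \ref{thm:cheeger} uses the geometry of $\Om$ only through the superharmonicity of $\delta$. It therefore holds, with the same proof, on compact Riemannian manifolds with non-negative Ricci curvature and non-empty mean convex boundary. We do not know the best constant. The cylinders $Z$ satisfy $\mu(Z)\ge N/R_P(Z)$, so it lies between $\sqrt2-1$ and $1/s_0$.
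\end{rem}

\end{document}
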